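\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Capa}{Cap}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{mainthm}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\title[Non-singular matrix semicircles: a short proof]
{A short proof of the characterization of non-singular matrix semicircles}
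\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kargin proved that a matrix semicircle is non-singular at the origin
exactly when its pencil is LR-semisimple, and exactly when its covariance
map has a symmetric doubly stochastic scaling. He also computed the density
at the origin. We give a short proof of the whole theorem. A trace identity
allows us to add one linear term to Speicher's equation, after which the
implicit function theorem applies directly. This replaces the
Lyapunov--Schmidt reduction. Applied to a doubled pencil, the same argument
also replaces the geodesic reflection theorem. The only non-elementary input
is that the Cauchy transform is the unique strictly accretive solution of
Speicher's equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a pencil $A=\sum_{j=1}^r A_jx_j$ with Hermitian coefficients
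$A_j\in M_n(\C)$. Substituting free standard semicircular variables $s_j$
for the $x_j$ gives the \emph{matrix semicircle} $S=\sum_j A_j\otimes s_j$.
Its distribution $\mu_S$ is determined by the \emph{covariance map}
$\eta(X)=\sum_j A_jXA_j$. The density $f$ of $\mu_S$ may blow up at the
origin, and one would like to tell from the pencil whether it does.

For variance profiles, the commutative analogue of this setting, Kr\"uger
and Renfrew \cite{KR} classified the behavior at the origin by the zero
pattern of the profile. For pencils, Kargin \cite{K} found the criterion
below. The terms in it are defined in \S\ref{sec:def}.

\medskip
\noindent\textbf{Main Result.}

\begin{mainthm}[Kargin \cite{K}]
For a Hermitian pencil $A$ with matrix semicircle $S$ and covariance map
$\eta$, these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the pencil $A$ is LR-semisimple;
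\item the semicircle $S$ is non-singular at $0$;
\item the map $\eta$ is symmetrically DS-scalable, that is, the set
$\bS=\{V\succ0:\eta(V)V=I\}$ is nonempty.
\end{enumerate}
In that case $\bS$ has exactly one element $C$ of least trace, $f$ is
real-analytic near $0$, and
\begin{equation}\label{eq:main}
 f(0)=\frac1\pi\tr C\;\ge\;\frac1\pi\Capa(\eta)^{-1/(2n)}
 =\frac1{\pi\sqrt e\,\Delta(S)} .
\end{equation}
\end{mainthm}

The proof in \cite{K} has three substantial ingredients. Gurvits' theorem on
capacity minimizers \cite{G} gives a two-sided scaling. A reflection theorem
for geodesics in the positive cone makes the scaling symmetric. A
Lyapunov--Schmidt reduction then continues the Cauchy transform through the
origin; it requires Choi's multiplicative domain theorem and a second-order
computation of the reduced Jacobian. The sequels \cite{K2,K3} build on
\cite{K}, and we know of no other proof of Theorem~A. The proof given here
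uses none of the three ingredients.

\medskip
\noindent\textbf{Strategy of proof.}
We prove (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i).

\smallskip
\textbf{Algebraic (\S\ref{sec:alg}).}
LR-semisimplicity is equivalent to the existence of a two-sided scaling. We
find the scaling by minimizing $\Tr(X\eta(Y))$. Multiplying $n-1$ eigenvalue
inequalities shows that the minimum is attained.

\smallskip
\textbf{Analytic (\S\ref{sec:an}).}
Rescale at a trace minimizer $C\in\bS$ and write Speicher's equation with the
Jordan product $\circ$. It becomes $X\circ(\Phi(X)+uC)=I$, with $\Phi$ doubly
stochastic. Let $P$ be the projection onto the kernel of the linearization at
$(X,u)=(I,0)$. The key identity is
\[
 P\bigl(X\circ\Phi(X)\bigr)=0\qquad\text{for \emph{every} matrix }X .
\]
We add $P(X\circ C)$ to the equation. This makes the linearization
invertible, and the identity forces the added term to vanish on solutions.

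\smallskip
\textbf{Assembly (\S\ref{sec:main}).}
A two-sided scaling of $A$ is a symmetric scaling of
$\bigl(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\bigr)$, whose Cauchy
transform consists of two copies of that of $S$. So no symmetrization step is
needed.

\medskip
\noindent\textbf{Sources of the ideas.}
The theorem is Kargin's, and we keep several of his short arguments: the
splitting argument (Proposition~\ref{prop:split}), the choice of a trace
minimizer and its variation along exponentials (Lemma~\ref{lem:min}), and the
limit giving (ii) $\Rightarrow$ (iii). The positive form in
\eqref{eq:positive} is the one he obtains as the reduced Jacobian.

The equivalence in \S\ref{sec:alg} is known from operator scaling
\cite{G,I} and from quiver moduli \cite{Ki}, and minimizing the norm over an
orbit is the method of Kempf and Ness \cite{KN}. Lemma~\ref{lem:key}(a) is a
signed version of the standard description of the fixed points of a unital
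quantum channel \cite{Kr}. The last equality in \eqref{eq:main} is due to Mai
and Speicher \cite{MS}; we verify the case we need by differentiating the
Dyson action, as in \cite{K3}.

The closest precedent for \S\ref{sec:an} is the treatment of Dyson equations
with a $2\times2$ block structure by Alt, Erd\H os and Kr\"uger
\cite{AEK1,AEK2} and by Alt and Kr\"uger \cite{AK}. There the two diagonal
blocks of the solution have equal traces, and this removes one unstable
direction. Kr\"uger and Renfrew \cite[\S4]{KR} use constraints of a similar
kind. Adding a term that a conservation law forces to vanish is also a
familiar device for continuing periodic orbits \cite{MFGDV}. Our contribution
is to treat the whole kernel at once, by Lemma~\ref{lem:key}(b) and the map
\eqref{eq:F}, and to combine this with doubling.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:def} gives the definitions and states the one result that we
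quote. Sections~\ref{sec:alg} and~\ref{sec:an} are independent of each other,
and Section~\ref{sec:main} deduces Theorem~A from them.
Section~\ref{sec:disc} illustrates the method and notes its limits.

\section{Definitions and background}\label{sec:def}

On $M_n(\C)$ we use the normalized trace $\tr=\frac1n\Tr$, the inner product
$\langle X,Y\rangle=\Tr(XY^*)$ with its norm $\|\cdot\|_F$, and the Jordan
product $X\circ Y=\frac12(XY+YX)$. A matrix $X$ is \emph{strictly accretive}
if $X+X^*\succ0$.

\subsection{Matrix semicircles and non-singularity}

Let $\varphi$ be the tracial state on the algebra containing the $s_j$. We
work with the rotated Cauchy transform
\[
 W(u)=iG_S(iu)=(\id\otimes\varphi)\bigl[(u+iS)^{-1}\bigr],\qquad \Re u>0 .
\]
Thus $\tr W(u)=\int(u+ix)^{-1}d\mu_S(x)$. The Fuglede--Kadison determinant is
$\Delta(S)=\exp\int\log|x|\,d\mu_S(x)$.

\begin{theo}[{\cite[Ch.~9]{MiS}, \cite[Thm.~2.1]{HFS}}]\label{thm:HFS}
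For each $u$ with $\Re u>0$, the matrix $W(u)$ is the unique strictly
accretive solution of Speicher's equation
\begin{equation}\label{eq:speicher}
 W^{-1}=\eta(W)+uI .
\end{equation}
\end{theo}

For real $u>0$ the adjoint $W(u)^*$ is also such a solution, so $W(u)\succ0$.

\begin{defi}[\cite{K}]
The semicircle $S$ is \emph{non-singular at $0$} if, for some
$\alpha,\delta>0$ and all $t\in(-\delta,\delta)$, the function $W$ is bounded
on the truncated cone
\[
 \{u:\ \Re u>0,\ |\Im u-t|\le\alpha\Re u,\ |u-it|<\delta\}
\]
and has a limit as $u\to it$ within it, and this limit is continuous in $t$.
\end{defi}

We say that $W$ \emph{extends through $0$} if some holomorphic function on a
disc $|u|<\varepsilon$ agrees with $W$ on the right half of the disc. In that
case $S$ is non-singular at $0$, with $\delta=\varepsilon/3$. Moreover, by
Stieltjes inversion, $\mu_S$ has on $(-\varepsilon,\varepsilon)$ the
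real-analytic density
\begin{equation}\label{eq:density}
 f(x)=\tfrac1\pi\Re\tr W(-ix).
\end{equation}

\subsection{Matrix pencils}

In the rest of this section and in \S\ref{sec:alg}, pencils need not be
Hermitian. The pencils $LAR=\sum_j LA_jR\,x_j$, with $L,R\in GL_n(\C)$, are
called \emph{LR-equivalent} to $A$.

\begin{defi}
A pencil $A$ is \emph{splittable} if there are subspaces
$\RR,\LL\subset\C^n$ with $0<\dim\RR=\dim\LL<n$ and $A_j\RR\subseteq\LL$ for
all $j$. A nonzero pencil with no such pair is \emph{unsplittable}. An
\emph{LR-semisimple} pencil is one that is LR-equivalent to a direct sum of
unsplittable pencils.
\end{defi}

\subsection{Scalability and capacity}

Put $\eta(X)=\sum_jA_jXA_j^*$ and $\eta^*(X)=\sum_jA_j^*XA_j$. The pencil $A$
and the map $\eta$ are \emph{doubly stochastic} (DS) if
$\eta(I)=\eta^*(I)=I$. They are \emph{DS-scalable} if some $LAR$ is DS. In
terms of $X=L^*L$ and $Y=RR^*$, this says that
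\begin{equation}\label{eq:scaling}
 \eta(Y)=X^{-1},\qquad \eta^*(X)=Y^{-1}\qquad\text{for some }X,Y\succ0 .
\end{equation}
For a Hermitian pencil $\eta^*=\eta$, and \emph{symmetric} DS-scalability
means that one can take $X=Y$. The \emph{capacity} is
$\Capa(\eta)=\inf_{V\succ0}\det\eta(V)/\det V$.

\section{The algebraic equivalence}\label{sec:alg}

\subsection{LR-semisimple $\Rightarrow$ DS-scalable}

\begin{propo}\label{prop:scale}
Every LR-semisimple pencil is DS-scalable.
\end{propo}

\begin{proof}
DS-scalability is preserved by direct sums and by LR-equivalence, so we may
assume that $A$ is unsplittable. We show that
\[
 q(X,Y)=\Tr\bigl(X\eta(Y)\bigr)=\sum_j\|X^{1/2}A_jY^{1/2}\|_F^2
\]
attains its minimum on $\{X,Y\succ0:\det X=\det Y=1\}$. For $n=1$ this set is
a point, so let $n\ge2$.

Let $Q,Q'$ be orthogonal projections of ranks $k$ and $n-k$, where $0<k<n$.
If $q(Q,Q')=0$, then every $A_j$ maps the range of $Q'$ into $\ker Q$. Both
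spaces have dimension $n-k$, so this is impossible. By compactness,
$q(Q,Q')\ge c>0$ for all such pairs.

Let $\alpha_1\ge\dots\ge\alpha_n$ and $\beta_1\ge\dots\ge\beta_n$ be the
eigenvalues of $X$ and $Y$. Then $X\succeq\alpha_kQ$ and
$Y\succeq\beta_{n-k}Q'$ for some such pair. On positive semidefinite matrices
$q$ is monotone in each argument, so
\[
 q(X,Y)\ge c\,\alpha_k\beta_{n-k},\qquad k=1,\dots,n-1 .
\]
Multiply these inequalities and use $\det X=\det Y=1$ to get
\[
 \alpha_n\beta_n\ge\bigl(c/q(X,Y)\bigr)^{n-1}.
\]
Since $\alpha_n,\beta_n\le1$, on a sublevel set of $q$ all eigenvalues of $X$
and $Y$ are bounded away from $0$. As the determinants are $1$, they are also
bounded above. So the sublevel sets are compact and a minimizer $(X,Y)$
exists.

Lagrange multipliers give $\eta(Y)=\lambda X^{-1}$ and
$\eta^*(X)=\lambda'Y^{-1}$. Here $n\lambda=q(X,Y)=n\lambda'$, and this number
is positive because $A\ne0$. The pair $(X/\lambda,Y)$ satisfies
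\eqref{eq:scaling}.
\end{proof}

\subsection{DS-scalable $\Rightarrow$ LR-semisimple}

\begin{propo}\label{prop:split}
Every DS-scalable pencil is LR-semisimple.
\end{propo}

\begin{proof}
We may assume that $A$ is DS; in particular $A\ne0$. If $A$ is unsplittable,
we are done. Otherwise, after multiplying on the left and right by unitaries,
\[
 A_j=\begin{pmatrix}D_j&E_j\\0&D_j'\end{pmatrix},
 \qquad D_j\in M_k(\C),\quad 0<k<n .
\]
The upper left corners of the two DS conditions are $\sum_jD_j^*D_j=I_k$ and
$\sum_j(D_jD_j^*+E_jE_j^*)=I_k$. Comparing traces gives $E_j=0$ for all $j$.
Thus $A$ is a direct sum of two smaller DS pencils, and induction on $n$
finishes the proof.
\end{proof}

\section{The analytic step}\label{sec:an}

From now on $A$ is Hermitian. Given $C\in\bS$, put
\[
 B_j=C^{1/2}A_jC^{1/2},\qquad
 \Phi(X)=\sum_jB_jXB_j=C^{1/2}\eta(C^{1/2}XC^{1/2})C^{1/2}.
\]
The map $\Phi$ is self-adjoint, and $\Phi(I)=\sum_jB_j^2=I$. The substitution
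$W=C^{1/2}XC^{1/2}$ turns \eqref{eq:speicher} into
\begin{equation}\label{eq:X}
 X^{-1}=\Phi(X)+uC .
\end{equation}
Let $\VV=\ker(\id+\Phi)\subset M_n(\C)$, and let $P$ be the orthogonal
projection of $M_n(\C)$ onto $\VV$. The space $\VV$ is closed under adjoints,
so $P(Z)=0$ if and only if $\Tr(YZ)=0$ for all Hermitian $Y\in\VV$.

\subsection{The trace identity}

\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $Y\in\VV$ anticommutes with every $B_j$.
\item $P(X\circ\Phi(X))=0$ for all $X\in M_n(\C)$. In particular, $P(I)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\in\VV$. Expanding and using $\sum_jB_j^2=I$, we find
\[
 \sum_j\|B_jY+YB_j\|_F^2=2\langle Y+\Phi(Y),Y\rangle=0 ,
\]
which is (a). By cyclicity of the trace and (a),
\[
 \Tr(YXB_jXB_j)=\Tr(B_jYXB_jX)=-\Tr(YB_jXB_jX).
\]
Summing over $j$ gives $\Tr(YX\Phi(X))=-\Tr(Y\Phi(X)X)$, which is (b).
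\end{proof}

\subsection{The trace minimizer}

\begin{lemma}\label{lem:min}
If $\bS\neq\emptyset$, then $\bS$ has an element of least trace. Every such
element $C$ satisfies $P(C)=0$.
\end{lemma}

\begin{proof}
The equation $\eta(V)V=I$ forces $V$ to be invertible. Hence $\bS$ is a closed
subset of the positive semidefinite cone, where the trace has compact
sublevel sets. So a minimizer $C$ exists.

Let $Y\in\VV$ be Hermitian and $t\in\R$. Lemma~\ref{lem:key}(a) gives
$B_je^{tY}=e^{-tY}B_j$, so $\Phi(e^{tY})=e^{-tY}$. This says that
$C^{1/2}e^{tY}C^{1/2}\in\bS$. Therefore $\Tr(e^{tY}C)$ is least at $t=0$, and
$\Tr(YC)=0$.
\end{proof}

\subsection{Extension through the origin}

\begin{theo}\label{thm:extend}
Let $C\in\bS$ satisfy $P(C)=0$. Then $W$ extends through $0$, and $W(0)=C$.
\end{theo}

\begin{proof}
Define a polynomial map $F\colon M_n(\C)\times\C\to M_n(\C)$ by
\begin{equation}\label{eq:F}
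 F(X,u)=X\circ\bigl(\Phi(X)+uC\bigr)-I+P(X\circ C).
\end{equation}

\smallskip
\noindent\textbf{Step 1: solving $F=0$.}
We have $F(I,0)=P(C)=0$. The derivative in $X$ at this point is
\[
 H\longmapsto\bigl(H+\Phi(H)\bigr)+P(H\circ C).
\]
The first summand lies in $\VV^\perp$, because $\id+\Phi$ is self-adjoint.
The second lies in $\VV$. If their sum is zero, then $H\in\VV$ and
$H\circ C\perp\VV$, so
\begin{equation}\label{eq:positive}
 0=2\langle H\circ C,H\rangle=\|HC^{1/2}\|_F^2+\|C^{1/2}H\|_F^2
\end{equation}
and $H=0$. The derivative is therefore invertible. The holomorphic implicit
function theorem gives a holomorphic $X(u)$ near $u=0$ with $X(0)=I$ and
$F(X(u),u)=0$.

\smallskip
\noindent\textbf{Step 2: the added term vanishes.}
Write $X=X(u)$, with $|u|$ small. Apply $P$ to $F(X,u)=0$. By
Lemma~\ref{lem:key}(b), what remains is
\[
 (1+u)\,P(X\circ C)=0 .
\]
Hence $P(X\circ C)=0$, and $F(X,u)=0$ becomes
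\[
 X\circ\bigl(\Phi(X)+uC-X^{-1}\bigr)=0 .
\]
The linear map $Z\mapsto X\circ Z$ is close to the identity, hence injective.
So $X$ solves \eqref{eq:X}.

\smallskip
\noindent\textbf{Step 3: identification.}
For small $|u|$, the matrix $C^{1/2}X(u)C^{1/2}$ solves \eqref{eq:speicher}.
It is close to $C\succ0$, hence strictly accretive. By
Theorem~\ref{thm:HFS}, it equals $W(u)$ when $\Re u>0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The three implications}

\begin{proof}[Proof of \textup{(i)} $\Rightarrow$ \textup{(ii)}]
Proposition~\ref{prop:scale} gives $X,Y\succ0$ with $\eta(Y)=X^{-1}$ and
$\eta(X)=Y^{-1}$. Consider the Hermitian pencil with coefficients
$\bigl(\begin{smallmatrix}0&A_j\\A_j&0\end{smallmatrix}\bigr)$. Its covariance
map satisfies
\[
 \widehat\eta(Z\oplus Z')=\eta(Z')\oplus\eta(Z).
\]
By Theorem~\ref{thm:HFS}, its rotated Cauchy transform is therefore
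$W\oplus W$. Also $\widehat\eta(X\oplus Y)=(X\oplus Y)^{-1}$, so
Lemma~\ref{lem:min} and Theorem~\ref{thm:extend} apply to this pencil. Thus
$W\oplus W$ extends through $0$, and so does $W$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)} $\Rightarrow$ \textup{(iii)}]
The limit $V=\lim_{u\downarrow0}W(u)$ exists and is positive semidefinite.
Letting $u\downarrow0$ in $\eta(W)W+uW=I$ gives $\eta(V)V=I$. Hence $V$ is
invertible and $V\in\bS$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)} $\Rightarrow$ \textup{(i)}]
This is a special case of Proposition~\ref{prop:split}.
\end{proof}

\subsection{The density at the origin}

\begin{proof}[Proof of the remaining assertions]
Let $C$ be any element of least trace in $\bS$. By Lemma~\ref{lem:min} and
Theorem~\ref{thm:extend}, $C=W(0)$, so $C$ is unique. By \eqref{eq:density},
$f$ is real-analytic near $0$ and $f(0)=\frac1\pi\tr C$. Since
$\tr C\ge(\det C)^{1/n}$, formula \eqref{eq:main} will follow from
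\begin{equation}\label{eq:dets}
 \Capa(\eta)=(\det C)^{-2},\qquad
 \sqrt e\,\Delta(S)=(\det C)^{-1/n}.
\end{equation}

\smallskip
\noindent\textbf{The capacity.}
Let $X\succ0$. Choose orthonormal eigenbases with $Xv_l=\alpha_lv_l$ and
$\Phi(X)w_k=\beta_kw_k$. Then $\beta_k=\sum_ld_{kl}\alpha_l$, where
$d_{kl}=\sum_j|w_k^*B_jv_l|^2$. All row and column sums of $(d_{kl})$ equal
$1$, because $\sum_jB_j^2=I$. Concavity of the logarithm gives
$\det\Phi(X)\ge\det X$, with equality at $X=I$. For $V=C^{1/2}XC^{1/2}$ we have
\[
 \frac{\det\eta(V)}{\det V}=(\det C)^{-2}\,\frac{\det\Phi(X)}{\det X},
\]
and the first identity in \eqref{eq:dets} follows.

\smallskip
\noindent\textbf{The determinant.}
For $V\succ0$ and $u\ge0$ let
$J(V,u)=\tr\bigl(\frac12V\eta(V)+uV-\log V\bigr)$. For $u>0$, equation
\eqref{eq:speicher} says that $W(u)$ is a critical point of $J(\cdot,u)$.
Since $\tr W(u)$ is real, it follows that
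\[
 \frac{d}{du}J(W(u),u)=\tr W(u)=\int\frac{u}{u^2+x^2}\,d\mu_S(x).
\]
As $u\to\infty$ we have $uW(u)\to I$, so $J(W(u),u)-\log u\to1$. Therefore
\[
 J(W(u),u)=1+\frac12\int\log(u^2+x^2)\,d\mu_S(x).
\]
Let $u\downarrow0$. Monotone convergence gives
$\frac12-\tr\log C=1+\log\Delta(S)$, which is the second identity in
\eqref{eq:dets}. This completes the proof of Theorem~A.
\end{proof}

\subsection{A corollary}

The uniqueness assertion in \cite[Theorem~B]{K} also follows.

\begin{coro}
If the Hermitian pencil $A$ is unsplittable, then $\bS=\{W(0)\}$.
\end{coro}

\begin{proof}
By Theorem~A, $\bS\ne\emptyset$. Take any $C\in\bS$, and suppose that some
Hermitian $Y\in\VV$ has an eigenvalue $\lambda\ne0$. By
Lemma~\ref{lem:key}(a), each $B_j$ maps $\ker(Y\mp\lambda I)$ into
$\ker(Y\pm\lambda I)$. Both spaces are proper, since $I\notin\VV$. Let $\RR$
be one of largest dimension, and enlarge the other to a space $\LL$ of that
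dimension. Then $(\RR,\LL)$ splits $C^{1/2}AC^{1/2}$, so $A$ is splittable, a
contradiction. Thus $P=0$, and Theorem~\ref{thm:extend} gives $C=W(0)$.
\end{proof}

\section{Discussion}\label{sec:disc}

\begin{exa}[The added term in the smallest case]
Take $r=1$, $A_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$
and $C=I$. For $X=\diag(a,b)$, Speicher's equation reads
\[
 ab+ua=1,\qquad ab+ub=1 .
\]
At $u=0$ the two equations coincide, so the Jacobian is singular. The
equation $F=0$ reads
\[
 ab+ua+\tfrac12(a-b)=1,\qquad ab+ub-\tfrac12(a-b)=1 .
\]
The difference of the two equations is now $(1+u)(a-b)=0$ in place of
$u(a-b)=0$. The constraint $a=b$ thus survives at $u=0$, where it selects the
point of least trace on the branch $ab=1$, $a>0$.
\end{exa}

\noindent\textbf{Scope of the method.}
The radius of the disc in Theorem~\ref{thm:extend} depends on the pencil, and
we have not estimated it. The argument also needs a point of $\bS$ to start
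from, so it gives no exponent for the singularity when $A$ is not
LR-semisimple. For $r=2$ those exponents are found in \cite{K2}, in part by
another Lyapunov--Schmidt reduction. We do not know whether an identity like
Lemma~\ref{lem:key}(b) can replace that reduction too.

\end{document}
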